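\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\artanh}{\mathop{\rm artanh}}

\title{\bf Static Potential in the SU(2)-Higgs Model beyond One Loop: Isospin Dependence and Long Distance Behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the complete two-loop isospin dependence of the static potential in the SU(2)-Higgs model, for all distances and Higgs masses. Casimir scaling fails at two loops, one order earlier than in QCD. For $M_H<M_W$ the Wilson loop potential decays with the Higgs mass, not with the W mass found at one loop. We give the coefficient of this decay in closed form at two loops, and at three loops for a light Higgs boson.
\end{abstract}

\section{Introduction}

The potential between static sources defines the gauge coupling in four-dimensional simulations of the electroweak phase transition \cite{Fod}. It also governs the Sommerfeld enhancement of heavy electroweak dark matter. In both cases the gauge bosons are massive and the potential is taken to be of Yukawa form.

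The one-loop potential of the SU(2)-Higgs model was obtained by Laine \cite{Laine} and by Csikor, Fodor, Heged\"us and Pir\'oth \cite{CFHP}, who used it to relate the lattice and $\MS$ couplings (see also \cite{Sch}). It has since been extended to the Standard Model \cite{BSU,AK} and to arbitrary multiplets \cite{Urban}. At one loop the correction has the same group factor as the tree-level term, a property called Casimir scaling. To our knowledge no calculation in the Higgs phase has gone further. In QCD the singlet and octet coefficients differ at two loops \cite{Kniehl}, and Casimir scaling of the singlet potential fails at three loops \cite{AKS}.

The aim of this paper is to go beyond one loop in the Higgs phase. We calculate all terms of order $g^6$ which are not proportional to the tree-level group factor. This expresses the two-loop potential of any pair of multiplets, in any channel, through the potential of the fundamental Wilson loop. For $M_H<M_W$, which covers all the simulations analysed in \cite{CFHP}, one of the new terms dominates that potential at large distance. We obtain its coefficient at order $g^6$ for any mass ratio, and at order $g^8$ for $M_H\ll M_W$. The remaining two-loop term, which has the tree-level group factor and is of shorter range, is not calculated.

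Several of the ideas we use are known. Classical non-Abelian charges were studied in \cite{class}, and semiclassical expansions of line operators in \cite{semi}. The loop-induced Higgs coupling of a heavy multiplet at zero momentum is familiar from direct detection \cite{Hisano}, and two-loop self-energies of such multiplets enter their mass splittings \cite{Yamada}. A weakly coupled light singlet similarly dominates the Polyakov loop correlator of hot QCD \cite{BN}.

Section 2 gives the two-loop result and its derivation. In Section 3 the long distance potential is expressed through the $\MS$ coupling. Section 4 discusses the lattice definition of the coupling, and Section 5 is a summary.

\section{Calculation of the two-loop terms of the static potential}

The scalar potential is $m^2\phi^\dagger\phi+\lambda(\phi^\dagger\phi)^2$. We write $M=M_W$, $R=M_H/M_W$ and $\kappa=g^2/16\pi^2$. We use dimensional regularization and expand in $g$ at fixed $Mr$ and $R$.

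Two sources of isospin $j_1,j_2$, with generators $T_1,T_2$, sit at points $x_1,x_2$ a distance $r$ apart. The model has a global SU(2) symmetry, which in the unitary gauge rotates the W field and the sources together. Its quantum number $J$ labels the gauge invariant energy levels $V(r)$, which we normalize to $V(\infty)=0$. The Wilson loop selects $j_1=j_2$ and $J=0$. Other values of $J$ are reached by ending the Wilson lines on Higgs fields. We define
\begin{equation}
C_i=j_i(j_i+1),\qquad X=T_1\cdot T_2=\tfrac12\left[J(J+1)-C_1-C_2\right].
\end{equation}

Our result is
\begin{align}
V={}&X\,U-\frac{g^6}{2}\left(C_1C_2-X^2\right)G\nonumber\\
&-\frac{g^6M^2}{4}\left[C_1C_2\,N+2X(C_1+C_2)\,S+2X^2K_{M_H}\right]+O(g^8).
\label{main}
\end{align}
The function $U=g^2/(k^2+M^2)+O(g^4)$ does not depend on $j_1$, $j_2$ or $J$, so it is fixed by the fundamental Wilson loop. In momentum space the other functions are
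\begin{gather}
N=\frac{b^2}{k^2+M_H^2},\qquad S=\frac{u_{M_H}}{k^2+M^2},\qquad
b=\frac{1}{4\pi k}\arctan\frac{k}{2M},\label{NS}\\
G=4u_M-b^2-(2k^2+3M^2)K_M-\frac{\arctan\frac{k}{2M}-\arctan\frac{k}{3M}}{16\pi^2Mk}.\label{G}
\end{gather}
For a mass $\nu$ the two remaining integrals are
\begin{align}
u_\nu&=\frac{1}{16\pi^2k}\int_{2M}^\infty\frac{dt}{t^2-\nu^2}
\left[\arctan\frac{k}{M+\nu}-\arctan\frac{k}{M+t}\right],\label{u}\\
K_\nu&=\frac{1}{4\pi^2k^2}\int_0^{\theta_0}\frac{d\alpha}{a^2-\nu^2}
\arctan\left[\frac{a-\nu}{a+\nu}\tan\frac{\theta_0-\alpha}{2}\right],\label{K}
\end{align}
with $a=\sqrt{k^2+4M^2}\cos\alpha$ and $\theta_0=\arctan(k/2M)$.

The derivation has three steps. We show that the terms beyond $XU$ are fixed by the classical field equations, solve these equations, and evaluate the integrals.

\medskip\noindent{\it Reduction to a classical problem.}
In the unitary gauge the Hamiltonian is the stationary value with respect to $W_0$ of
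\begin{align}
H=\int d^3x\,\Big\{&\tfrac12(E_i^2+B_i^2)+W_0\cdot(\rho-{\cal D}_iE_i)
+\tfrac12M^2\Big(1+\frac hv\Big)^2(W_i^2-W_0^2)\nonumber\\
&+\tfrac12\pi_h^2+\tfrac12(\nabla h)^2+\tfrac12M_H^2h^2\Big(1+\frac h{2v}\Big)^2\Big\}.
\label{H}
\end{align}
Here ${\cal D}_i=\partial_i+gW_i\times$, $v=2M/g$ and $\rho=g\sum_nT_n\delta(x-x_n)$. Terms proportional to $\delta(0)$ vanish in our regularization. After $W_0$ is eliminated, a monomial with $f$ fields and $n$ generators carries the factor $g^{f+2n-2}$. We call this its classical weight.

We normal order the fields and symmetrize products of generators. Order by order in $g$, a unitary transformation \cite{SW} then removes all terms whose field operators are only creation or only annihilation operators. The energy denominators are at least $\min(M,M_H)$, so no infrared singularity occurs. The new Hamiltonian leaves the Fock vacuum, tensored with the isospin space, invariant. Its restriction $H_{\rm eff}$ to this space gives the static energies.

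Every term generated in this way is a nested commutator. The commutator of two monomials contains at least one field contraction or one commutator of generators. The part with exactly one is the Poisson bracket, and it has classical weight if both monomials do. Each further contraction lowers $f$ by two, and each further commutator lowers $n$ by one. Either leaves a factor $g^2$ in excess of the classical weight. Therefore
\begin{equation}
H_{\rm eff}=\sum_{n,L\ge0}g^{2n-2+2L}P_{n,L}(T_1,T_2),
\end{equation}
where $P_{n,L}$ is a symmetrized homogeneous polynomial of degree $n$. The $L=0$ terms are those obtained when the whole procedure is carried out with Poisson brackets.

Rotation invariant polynomials of two vectors are polynomials in $C_1$, $C_2$ and $X$, so $n$ is even. Through order $g^6$ the only term with $n>2$ is thus the classical one, $P_{4,0}$. Reordering its generators changes only terms with $n\le2$. Terms containing only $C_1$ or only $C_2$ cannot depend on $r$, because they survive when the other source is removed. All the $r$ dependence outside $P_{4,0}$ is therefore of the form $XU(r)$. To this order renormalization affects only $U$.

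The classical canonical transformation commutes with isospin rotations and preserves $|T_1|$, $|T_2|$ and the total isospin vector ${\bf J}$. After it, the configurations with no oscillator excited form an invariant manifold. There ${\bf J}=T_1+T_2$, and the motion is a uniform precession about ${\bf J}$. Hence the $L=0$ terms give the energy of a rigidly rotating classical solution, as a function of $C_1$, $C_2$ and ${\bf J}^2=C_1+C_2+2X$.

\medskip\noindent{\it The rotating solution.}
Such a solution is a stationary point of $\Omega=H+g\,\omega\cdot{\bf J}$, where the Lagrange multiplier $\omega$ fixes the isospin. Since $g{\bf J}=\int(\rho-{\cal D}_iE_i)$, eliminating the canonical momenta gives
\begin{align}
\Omega=\int d^3x\,\Big\{&-\tfrac12[{\cal D}_i(W_0+\omega)]^2+\rho\cdot(W_0+\omega)
+\tfrac12M^2\Big(1+\frac hv\Big)^2(W_i^2-W_0^2)\nonumber\\
&+\tfrac12B_i^2+\tfrac12(\nabla h)^2+\tfrac12M_H^2h^2\Big(1+\frac h{2v}\Big)^2\Big\}.
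\end{align}

Let $D_\nu(x)=e^{-\nu|x|}/(4\pi|x|)$ and $D=D_M$, and put $Y_n(x)=D(x-x_n)$. At lowest order $W_i=h=0$ and $W_0=g(T_1Y_1+T_2Y_2)$. Up to a constant, $\Omega=g^2D(r)\,T_1\cdot T_2+g\,\omega\cdot(T_1+T_2)$. Stationarity with respect to the directions of non-collinear $T_1,T_2$ requires
\begin{equation}
\omega=-gD(r)(T_1+T_2).
\end{equation}

The terms of $\Omega$ linear in $h$ and $W_i$ are $-\int(h\,s+W_i\cdot j_i)$. On the lowest order solution their sources are
\begin{align}
s&=\tfrac12gMW_0^2=\tfrac12g^3M\left(C_1Y_1^2+C_2Y_2^2+2XY_1Y_2\right),\label{s}\\
j_i&=g(W_0+\omega)\times\partial_iW_0=g^3(T_1\times T_2)\,I_i,
\end{align}
where
\begin{equation}
I_i=Q_i+D(r)\,\partial_i\psi,\qquad Q_i=Y_1\partial_iY_2-Y_2\partial_iY_1,\qquad\psi=Y_1-Y_2 .
\end{equation}
Thus $h$ and $W_i$ are $O(g^3)$, and only their free quadratic terms are needed to eliminate them. The first correction to a stationary value is the perturbation evaluated at the unperturbed stationary point. The energy at fixed ${\bf J}$ therefore changes by
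\begin{equation}
g^6P_{4,0}=-\tfrac12\langle s,D_{M_H}s\rangle-\tfrac12\langle j_i,\Delta_{il}\,j_l\rangle,
\qquad\Delta_{il}=\Big(\delta_{il}-\frac{\partial_i\partial_l}{M^2}\Big)D,
\end{equation}
where $\langle f,Df'\rangle=\int d^3x\,d^3y\,f(x)D(x-y)f'(y)$. Using $(T_1\times T_2)^2=C_1C_2-X^2$ and dropping constants, we obtain Eq.\ (\ref{main}) with
\begin{align}
N&=\langle Y_1^2,D_{M_H}Y_2^2\rangle,& S&=\langle Y_1^2,D_{M_H}Y_1Y_2\rangle,\nonumber\\
K_\nu&=\langle Y_1Y_2,D_\nu Y_1Y_2\rangle,& G&=\langle I_i,\Delta_{il}I_l\rangle .\label{pos}
\end{align}
For $r>0$ these four integrals are finite and positive.

\medskip\noindent{\it The integrals.}
The Fourier transform of $D_\nu D_{\nu'}$ is $\arctan[k/(\nu+\nu')]/(4\pi k)$. This gives Eq.\ (\ref{NS}), where $u_\nu$ is the transform of $D\,(D^2*D_\nu)$. Eq.\ (\ref{u}) follows from
\begin{equation}
D^2=\frac1{4\pi}\int_{2M}^\infty dt\,D_t,\qquad D_t*D_\nu=\frac{D_\nu-D_t}{t^2-\nu^2}.
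\end{equation}

For $G$ we use $\partial_iQ_i=D(r)[\delta(x-x_1)-\delta(x-x_2)]$, which implies $\partial_iI_i=M^2D(r)\psi$. Integrate by parts. The term mixing $Q_i$ and $\partial_i\psi$ gives $-2D(r)^2\int\psi^2$. The square of $\partial_i\psi$ and the longitudinal term together give $+D(r)^2\int\psi^2$. Hence
\begin{equation}
G(r)=\langle Q_i,DQ_i\rangle-D(r)^2\,\frac{1-e^{-Mr}}{4\pi M}.\label{Gr}
\end{equation}
The transform of the first term is a three-dimensional two-loop integral. Its denominators $a_1,\dots,a_5$ have mass $M$ and momenta $p$, $q$, $k-p$, $k-q$ and $p-q$. Its numerator is
\begin{equation}
-(p+q)\cdot(2k-p-q)=a_1+a_2+a_3+a_4-a_5-2k^2-3M^2 .
\end{equation}
Cancelling one of $a_1,\dots,a_4$ gives $u_M$, and cancelling $a_5$ gives $b^2$. With the transform of the last term of Eq.\ (\ref{Gr}) this proves Eq.\ (\ref{G}).

The scalar integral $K_\nu$ is a special case of one reduced to a single integration by Rajantie \cite{Raj}. The form (\ref{K}) can be derived directly. Combining $a_1$ with $a_3$, and $a_2$ with $a_4$, gives $K_\nu=\int d^3x\,D_\nu(x)|f(x)|^2$, where
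\begin{equation}
f(x)=\int_0^1d\xi\,e^{i(\xi-1/2)k\cdot x}\,\frac{e^{-M_\xi|x|}}{8\pi M_\xi},
\qquad M_\xi^2=M^2+\xi(1-\xi)k^2 .
\end{equation}
Substitute $(2\xi-1)k=\sqrt{k^2+4M^2}\sin\theta$, so that $d\xi/M_\xi=d\theta/k$ and $|\theta|\le\theta_0$. Write the two angles as $\alpha\pm\beta$ and integrate over $x$. The result is
\begin{equation}
K_\nu=\frac{1}{8\pi^2k^2}\int_0^{\theta_0}d\alpha\int_0^{\theta_0-\alpha}
\frac{d\beta}{a^2+\nu^2+2a\nu\cos\beta}.
\end{equation}
The $\beta$ integral gives Eq.\ (\ref{K}), which completes the derivation.

\medskip
The massless limit provides an independent check. For $k\gg M,\nu$, split the $t$ and $a$ ranges at a scale between $M$ and $k$. In Eq.\ (\ref{u}) the integrands in the two regions become $dt/[k(t+\nu)]$ and $\arctan(t/k)\,dt/t^2$. In Eq.\ (\ref{K}) they become $(a-2M)\,da/[2k^2(a+\nu)^2]$ and $\gamma\,d\gamma/(2k^2\sin^2\gamma)$, with $\gamma=\pi/2-\alpha$. Thus
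\begin{equation}
u_\nu\to\frac{1+\log\frac{k}{2M+\nu}}{16\pi^2k^2},\qquad
K_\nu\to\frac{\log\frac{k}{2M+\nu}}{8\pi^2k^4},\qquad
G\to\frac{3-\pi^2/4}{16\pi^2k^2}.
\end{equation}
The second line of Eq.\ (\ref{main}) is power suppressed. For two doublets the $G$ term vanishes at $J=0$. At $J=1$ it changes the Coulomb potential by the relative amount $4(\pi^4-12\pi^2)\kappa^2$. This is the known octet--singlet difference $\delta a_2=C_A^2(\pi^4-12\pi^2)$ for $C_A=2$, found in \cite{Kniehl} from four-dimensional two-loop diagrams.

The function $U$ drops out of several observables. For the Wilson loop potential $V_j$ of isospin $j$ we have $C_1=C_2=-X=C$. Then
\begin{equation}
\frac{V_j}{C}-\frac{V_{1/2}}{3/4}
=-\frac{g^6M^2}{4}\Big(C-\frac34\Big)\left[N-4S+2K_{M_H}\right]+O(g^8),\label{cas}
\end{equation}
so Casimir scaling is violated at two loops.

Averaging over all isospin states gives $\langle X\rangle=0$ and $\langle X^2\rangle=C_1C_2/3$. The averaged potential starts at two loops,
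\begin{equation}
\overline V=-g^6C_1C_2\left[\tfrac13G+\tfrac14M^2N+\tfrac16M^2K_{M_H}\right]+O(g^8),
\end{equation}
and this term is negative at every distance by Eq.\ (\ref{pos}).

For the neutral components of two triplets, $\langle X\rangle=0$ and $\langle X^2\rangle=2$. This diagonal element of the wino potential vanishes through one loop \cite{BSU}. In the SU(2)-Higgs model its first nonzero term is $-g^6[G+M^2(N+K_{M_H})]$.

\section{Relation of the long distance potential to the $\MS$ coupling constant}

For $R<2$ the function $N$ has an isolated pole at $k^2=-M_H^2$. We show below that for $R<1$ it determines the asymptotics of the potential,
\begin{equation}
V(r)\simeq-y_{j_1}y_{j_2}\,\frac{e^{-M_Hr}}{4\pi r}\qquad(r\to\infty).\label{asym}
\end{equation}
With pole masses, $C=j(j+1)$ and $g=g_{\MS}(M_W)$, the coefficient is
\begin{gather}
y_j^2=\left(\frac{Cg^3}{16\pi}\right)^2\left\{\frac4{R^2}\artanh\nolimits^2\frac R2
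+\kappa\left[c+O(R^2\log R)\right]+O(\kappa^2)\right\},\label{y}\\
c=\frac{5\sqrt3}{2}\,\pi+4\log2-\frac{163}{6}\approx-10.79 .\label{c}
\end{gather}
The first term is the complete two-loop coefficient. The second is the three-loop coefficient for a light Higgs boson.

Consider a graph in which no chain of W lines joins the sources. It is invariant under separate rotations of $T_1$ and $T_2$, so it cannot depend on $X$. In every other graph, each cut in the momentum transfer crosses a W line, and there is no singularity for $k^2>-M^2$. The functions $G$, $S$ and $K_{M_H}$ have none there either. Hence neither they nor $U$ contribute to Eq.\ (\ref{asym}). The first term of Eq.\ (\ref{y}) now follows from $b(iM_H)=\artanh(R/2)/(4\pi M_H)$.

At any order the residue of the pole factorizes, and $y_j$ is the on-shell Higgs coupling of one source. We find its next correction by a gauge invariant version of the Higgs low energy theorem \cite{LET}.

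Let ${\cal E}$ be the self-energy of a source and $\varepsilon$ the vacuum energy density. Let $\Phi(q)$ be the Fourier transform of the change in $\langle\phi^\dagger\phi\rangle$ caused by the source, and $\chi(q)$ the connected correlator of $\phi^\dagger\phi$. Since $m^2$ multiplies $\phi^\dagger\phi$ in the action,
\begin{equation}
\Phi(0)=\frac{\partial{\cal E}}{\partial m^2},\qquad
\chi(0)=-\frac{\partial^2\varepsilon}{\partial(m^2)^2}.
\end{equation}
Expand about the true minimum in the Feynman gauge and separate the graphs reducible in the full Higgs propagator ${\cal G}$:
\begin{equation}
\Phi=-\Gamma\,{\cal G}\,\zeta+\Phi_{\rm irr},\qquad\chi=\zeta^2{\cal G}+\chi_{\rm irr}.
\end{equation}
Here $\Gamma$ is the source--Higgs vertex and $\zeta=v+\dots$ is the vertex of $\phi^\dagger\phi$. If $Z_H$ is the residue of ${\cal G}$, then $y_j^2=Z_H\Gamma(iM_H)^2$.

The irreducible parts contain an extra loop and lack the factor $1/M_H^2$. They are of relative order $\kappa R^2$, up to a logarithm. Now consider the $O(\kappa)$ corrections to $\Gamma$ and to the slope of ${\cal G}^{-1}$. Graphs with a two-Higgs cut carry the triple Higgs vertex, which is proportional to $R^2$. The others vary with $q^2$ on the scale $M^2$, and so change by $O(R^2)$ between $q^2=0$ and $q^2=-M_H^2$. No inverse power of $R$ arises from soft Higgs lines, since at this order they reach the source only through an off-shell W line. The lowest order $q$ dependence of $\Gamma$ is that of $b$. Consequently
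\begin{equation}
y_j^2=\frac{M_H^2}{\chi(0)}\left(\frac{\partial{\cal E}}{\partial m^2}\right)^2
\left[\frac4{R^2}\artanh\nolimits^2\frac R2+O(\kappa R^2\log R)+O(\kappa^2)\right].\label{let}
\end{equation}

We need ${\cal E}$ to order $g^4$. A Wilson loop of zero width equals one, so in dimensional regularization
\begin{equation}
2{\cal E}=-\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\,V_j(k).\label{Eint}
\end{equation}
The one-loop potential therefore suffices. Let $w=-g^2m^2/(4\lambda)$ be the tree-level W mass squared, and let $\ell=\log(\mu^2/w)$. In one-loop terms $R^2=8\lambda/g^2$, which is independent of $m^2$. In units $w=1$ the result of \cite{Laine,CFHP} reads
\begin{align}
-\frac{V_j}{Cg^2}={}&\frac1{k^2+1}
+\frac{4\kappa}{k\sqrt{k^2+4}}\log\frac{\sqrt{k^2+4}-k}{\sqrt{k^2+4}+k}
+\frac{2\kappa\,{\cal F}(k^2)}{(k^2+1)^2},\label{one}\\
{\cal F}={}&\Big[\frac{43k^2}{12}-\frac{3(6-3R^2+R^4)}{8R^2}\Big]\ell
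+\frac{13k^2-20}{8}F_1\nonumber\\
&-\frac1{24}\Big[\frac{(R^2-1)^2}{k^2}+k^2+2R^2-10\Big]F_R\nonumber\\
&+\frac{R^2(k^2+9R^2-17)\log R}{12(R^2-1)}+\frac{k^2}{72}-\frac{18-R^2+11R^4}{24R^2},\nonumber
\end{align}
where
\begin{equation}
F_R(k^2)=-\int_0^1dx\,\log\Big[1+\frac{x(1-x)k^2}{x+(1-x)R^2}\Big].
\end{equation}

From here on we omit relative corrections $O(\kappa R^2\log R)$ and $O(\kappa^2)$. The double pole shifts the mass to $M^2=w[1-2\kappa{\cal F}(-1)]$. With $F_1(-1)=2-\pi/\sqrt3$ and $F_R(-1)=1-\pi R+\dots$, this is
\begin{equation}
\frac{M^2}{w}=1+\kappa\Big[\frac{9\ell+3}{2R^2}+\frac{59}{12}\ell+\frac{139}9
-\frac{11\sqrt3}{4}\pi+\pi R\Big].\label{MW}
\end{equation}

In units $M=1$, Eq.\ (\ref{one}) equals $Z/(k^2+1)+\kappa\int ds\,\sigma(s)/(k^2+s)$. Its discontinuity gives
\begin{equation}
\sigma=-\frac{29s^2-64s-64}{4(s-1)^2\sqrt{s(s-4)}}\,\theta(s-4)
+\frac{(\Lambda+12s)\sqrt\Lambda}{12s^2(s-1)^2}\,\theta\big(s-(1+R)^2\big),
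\end{equation}
where $\Lambda=[s-(1+R)^2][s-(1-R)^2]$. At large $k$, Eq.\ (\ref{one}) behaves as $k^{-2}\{1+\kappa[\frac{58}9+\frac{43}6(\ell-\log k^2)]\}$. This fixes
\begin{equation}
Z=1+\kappa\Big[\frac{58}9+\frac{43}6\ell-{\rm f.p.}\!\int ds\,\sigma\Big],\label{Z}
\end{equation}
where f.p.\ means that powers and logarithms of the upper limit are dropped.

The leading large $k$ terms are scaleless in Eq.\ (\ref{Eint}), and the remainder converges. Each propagator $1/(k^2+s)$ contributes $-\sqrt s/4\pi$ to the integral. Thus
\begin{equation}
{\cal E}=-\frac{Cg^2M}{8\pi}\Big\{1+\kappa\Big[\frac{43}6\ell+\frac{58}9+e_{WW}+e_{WH}\Big]\Big\},
\end{equation}
where $e_{WW}$ and $e_{WH}$ are the contributions of the two cuts to ${\rm f.p.}\int ds\,\sigma(s)(\sqrt s-1)$.

With $s=t^2$, partial fractions give
\begin{align}
e_{WW}&=-\frac12\,{\rm f.p.}\!\int_2^\infty\!\frac{dt}{\sqrt{t^2-4}}
\Big[29(t-1)-\frac{99}{4(t-1)}+\frac{75}{4(t+1)}+\frac{99}{2(t+1)^2}\Big]\nonumber\\
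&=\frac{21\sqrt3}{8}\pi-\frac{33}4 .
\end{align}
The first term has zero finite part. The others follow from $\int_2^\infty dt/[(t+z)\sqrt{t^2-4}]=\arccos(z/2)/\sqrt{4-z^2}$ and its derivative. For the second cut at $R=0$,
\begin{equation}
e_{WH}=\frac16\,{\rm f.p.}\!\int_1^\infty dt\,\frac{t^4+10t^2+1}{t^3(t+1)}=2\log2-\frac14 .
\end{equation}
At small nonzero $R$ the integrand is $\sqrt{(t-1)^2-R^2}/(t-1)$ times a smooth function of $t$ and $R^2$, which equals one at $t=1$, $R=0$. This adds $-\pi R/2+O(R^2\log R)$ and cancels the linear term from Eq.\ (\ref{MW}). Altogether,
\begin{equation}
{\cal E}=-\frac{Cg^2\sqrt w}{8\pi}\Big\{1+\kappa\Big[\frac{9\ell+3}{4R^2}+\frac{77}8\ell+e_0\Big]\Big\},
\quad e_0=\frac{17}3+\frac{5\sqrt3}4\pi+2\log2 .
\end{equation}
Since $m^2\partial/\partial m^2=w\,\partial/\partial w$, we obtain
\begin{equation}
2m^2\frac{\partial{\cal E}}{\partial m^2}=-\frac{Cg^2\sqrt w}{8\pi}
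\Big\{1+\kappa\Big[\frac{9\ell-15}{4R^2}+\frac{77}8\ell-\frac{77}4+e_0\Big]\Big\}.\label{dE}
\end{equation}

The other two factors in Eq.\ (\ref{let}) are standard one-loop quantities. Higgs loops contribute to them only at relative order $\kappa R^2\log R$. The vacuum energy is $\varepsilon=-m^4/(4\lambda)-9w^2(\ell+\frac56)/(64\pi^2)$, so
\begin{equation}
\chi(0)=\frac1{2\lambda}\Big[1+\kappa\,\frac{9\ell-6}{2R^2}\Big].\label{chi}
\end{equation}
The Higgs pole mass is gauge independent and is simplest in the unitary gauge. There the W loops, including the tadpole, give the Euclidean self-energy
\begin{equation}
\Sigma(q^2)=\frac{3g^2}4\Big[\Big(\frac{q^2}w-2d+2\Big)A_0
-2w\Big(d-1+\frac{q^2}w+\frac{q^4}{4w^2}\Big)B_0\Big].
\end{equation}
For $d=4-2\epsilon$ the integrals are $16\pi^2A_0=-w(1/\epsilon+\ell+1)$ and $16\pi^2B_0=1/\epsilon+\ell-q^2/(6w)+\dots$. After minimal subtraction $\Sigma=\frac92\kappa w-\frac94\kappa\ell q^2+O(q^4)$. Hence
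\begin{equation}
M_H^2=-2m^2\Big[1+\kappa\Big(\frac9{2R^2}+\frac94\ell\Big)\Big].\label{MH}
\end{equation}

Combining Eqs.\ (\ref{dE}), (\ref{chi}) and (\ref{MH}), we find
\begin{equation}
\frac{M_H^2}{\chi(0)}\left(\frac{\partial{\cal E}}{\partial m^2}\right)^2
=\left(\frac{Cg^3(\mu)}{16\pi}\right)^2
\Big\{1+\kappa\Big[\frac{43}2\ell+2e_0-\frac{77}2\Big]\Big\}.
\end{equation}
This passes two checks. The $1/R^2$ terms cancel among the three factors, since $(9\ell-15)+9-(9\ell-6)=0$. The remaining logarithm cancels the scale dependence of $g^6$, since $d\log g^2/d\log\mu^2=-\frac{43}6\kappa$. Setting $\mu=M_W$ gives $c=2e_0-77/2$, which is Eq.\ (\ref{c}).

\section{Comparison with the coupling constant definition used in lattice simulations}

In \cite{Fod,CFHP} a screening mass is obtained from a Yukawa fit to the potential. The continuum version of the coupling is then
\begin{equation}
g_R^2(r)=-\frac43\,\frac{V_{1/2}'(r)}{D_{M_{\rm screen}}'(r)}.
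\end{equation}
At one loop, moving the fit range to large $r$ sends $M_{\rm screen}$ to $M_W$, and with this mass $g_R^2$ tends to $g^2Z$. By Eq.\ (\ref{asym}) this no longer holds at two loops if $R<1$. The asymptotic screening mass is $M_H$, and with it $g_R^2$ tends to $\frac43y_{1/2}^2=O(g^6)$. If one keeps $M_{\rm screen}=M_W$, then $g_R^2$ grows like $e^{(M_W-M_H)r}$. The finite fit range is thus an essential part of the definition.

At leading order the ratio of the Higgs and W residues, and the distance at which the two pole terms are equal, are
\begin{equation}
\eta=\frac{3g^4}{256\pi^2R^2}\artanh\nolimits^2\frac R2,\qquad
M_Wr_*=\frac{\log(1/\eta)}{1-R}.\label{eta}
\end{equation}
Table 1 lists them for the mass ratios considered in \cite{CFHP}. At $g^2=0.585$ the three-loop term $\kappa c$ lowers the Higgs residue by $4.0\%$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
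\hline
$R$ & 0.2049 & 0.4220 & 0.595 & 0.8314\\ \hline
$10^4\,\eta$ & 1.02 & 1.05 & 1.08 & 1.15\\ \hline
$M_Wr_*$ & 11.6 & 15.9 & 22.6 & 53.8\\ \hline
\end{tabular}
\caption{The quantities of Eq.\ (\ref{eta}) for $g^2=0.585$.}
\end{center}
\end{table}

At $r=1/M_W$ the Higgs pole changes $g_R^2$ by the fraction $\frac12\eta(1+R)e^{1-R}$, about $1.3\times10^{-4}$. This is well below the lattice errors quoted in \cite{CFHP}. The new long range term therefore does not affect the end point Higgs mass found there.

A definition that needs no fit range is also possible. The Higgs pole does not depend on $J$, so it cancels to all orders between the two channels of a pair of doublets. The W pole is the leading singularity of their difference, and
\begin{equation}
g_\infty^2=\lim_{r\to\infty}4\pi r\,e^{M_Wr}\left[V_{J=1}(r)-V_{J=0}(r)\right]=g^2Z+O(g^6),
\end{equation}
with $Z$ from Eq.\ (\ref{Z}).

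\section{Summary}

We have extended the static potential of the SU(2)-Higgs model beyond the one-loop results of \cite{Laine,CFHP}. Eq.\ (\ref{main}) gives its complete isospin dependence at two loops, for arbitrary distance and Higgs mass. It reproduces the known octet--singlet difference in the massless limit. It also gives the first violation of Casimir scaling and the first nonzero term of the isospin averaged potential.

For $M_H<M_W$ the one-loop potential has the wrong decay rate at large distance. The true asymptotics is given by Eqs.\ (\ref{asym})--(\ref{c}), at two loops for every such mass ratio and at three loops for a light Higgs boson.

The two-loop part of $U$ does not enter these results and remains unknown. It would be needed for the two-loop relation between $g_R^2(1/M_W)$ and the $\MS$ coupling.

\begin{thebibliography}{99}
\bibitem{Fod} Z.~Fodor, J.~Hein, K.~Jansen, A.~Jaster and I.~Montvay, Nucl.\ Phys.\ B439 (1995) 147.
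\bibitem{Laine} M.~Laine, JHEP 06 (1999) 020, hep-ph/9903513.
\bibitem{CFHP} F.~Csikor, Z.~Fodor, P.~Heged\"us and A.~Pir\'oth, hep-ph/9906260.
\bibitem{Sch} Y.~Schr\"oder, Ph.D.\ thesis, DESY-THESIS-1999-021.
\bibitem{BSU} M.~Beneke, R.~Szafron and K.~Urban, Phys.\ Lett.\ B800 (2020) 135112; arXiv:2009.00640.
\bibitem{AK} B.~Assi and B.A.~Kniehl, arXiv:2011.06437.
\bibitem{Urban} K.~Urban, arXiv:2108.07285.
\bibitem{Kniehl} B.A.~Kniehl, A.A.~Penin, Y.~Schr\"oder, V.A.~Smirnov and M.~Steinhauser, Phys.\ Lett.\ B607 (2005) 96, hep-ph/0412083.
\bibitem{AKS} C.~Anzai, Y.~Kiyo and Y.~Sumino, Nucl.\ Phys.\ B838 (2010) 28.
\bibitem{class} S.K.~Wong, Nuovo Cim.\ A65 (1970) 689; I.B.~Khriplovich, Sov.\ Phys.\ JETP 47 (1978) 18; R.~Giles and L.~McLerran, Phys.\ Lett.\ B79 (1978) 447.
\bibitem{semi} G.~Cuomo, Z.~Komargodski, M.~Mezei and A.~Raviv-Moshe, JHEP 06 (2022) 112; J.~Bersini, D.~Orlando, S.~Reffert and J.~Woods, arXiv:2604.15422.
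\bibitem{Hisano} J.~Hisano, S.~Matsumoto, M.M.~Nojiri and O.~Saito, Phys.\ Rev.\ D71 (2005) 015007; R.J.~Hill and M.P.~Solon, Phys.\ Lett.\ B707 (2012) 539.
\bibitem{Yamada} Y.~Yamada, arXiv:0906.5207; M.~Ibe, S.~Matsumoto and R.~Sato, arXiv:1212.5989.
\bibitem{BN} E.~Braaten and A.~Nieto, Phys.\ Rev.\ Lett.\ 74 (1995) 3530.
\bibitem{SW} J.R.~Schrieffer and P.A.~Wolff, Phys.\ Rev.\ 149 (1966) 491.
\bibitem{Raj} A.K.~Rajantie, Nucl.\ Phys.\ B480 (1996) 729, hep-ph/9606216.
\bibitem{LET} J.~Ellis, M.K.~Gaillard and D.V.~Nanopoulos, Nucl.\ Phys.\ B106 (1976) 292; B.A.~Kniehl and M.~Spira, Z.\ Phys.\ C69 (1995) 77.
\end{thebibliography}

\end{document}
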